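\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\e}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{$\beta$-Nonintersecting Poisson Random Walks:\\ Optimal Local Law and Central Limit Theorems\\ for Rough Test Functions}
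\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a local law for the $\beta$-nonintersecting Poisson random walks with Gaussian tails and no logarithmic loss, uniformly over all initial data, times and spectral parameters. We deduce the central limit theorem for every test function $f\in H^{1/2}$ with $f'\in L^1$, on the global scale and on all mesoscopic scales in the bulk. The only assumption is weak convergence of the initial empirical measure. Earlier results required analytic test functions. The condition $f\in H^{1/2}$ cannot be dropped for any $\beta$. When $\beta$ is irrational, the derivative cannot be dropped either: there are test functions, H\"older continuous of every order below one, whose linear statistics are not tight. Thus finiteness of the limiting variance does not imply the central limit theorem. For irrational $\beta$ we determine exactly the Sobolev spaces on which the theorem holds.
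\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{$\beta$-nonintersecting Poisson random walks}

Fix $\theta=\beta/2>0$. The \emph{$\beta$-nonintersecting Poisson random walk} $\mathbf x(t)=(x_1(t),\dots,x_n(t))$ has state space
\[
\mathbb W^n_\theta=\{\mathbf x:\ x_i=\lambda_i+(n-i)\theta,\ \lambda_i\in\bZ,\ \lambda_1\ge\dots\ge\lambda_n\ge0\}
\]
and generator
\begin{equation}\label{e:gen}
\cL F(\mathbf x)=\theta n\sum_{i=1}^n\prod_{j\ne i}\frac{x_i-x_j+\theta}{x_i-x_j}\,\big(F(\mathbf x+\mathbf e_i)-F(\mathbf x)\big).
\end{equation}
It comes from the Jack dynamics of Gorin and Shkolnikov \cite{GS}. For $\theta=1$ it describes independent Poisson walks conditioned never to meet \cite{KOR}. Its empirical measure is $\mu^n_t=\frac1n\sum_i\delta_{x_i(t)/\theta n}$.

Huang \cite[Theorems 1.7 and 1.10]{H} proved that the fluctuations of $n\int f\rd\mu^n_t$ are asymptotically Gaussian. There $f$ is analytic, the initial particles stay in a bounded region after rescaling, and $\mu^n_0$ converges at rate $1/n$ with a convergent correction. The limiting variance makes sense for every $f\in H^{1/2}$. It is therefore natural to ask, as Johansson \cite{Jo} did for continuous $\beta$-ensembles, whether a finite limiting variance is all that is needed. We show that the answer is yes for absolutely continuous $f$, and no in general.

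\subsection{Notations}

Constants $c,C$ depend only on $\theta$ unless we say otherwise, and $A\asymp B$ means $cA\le B\le CA$. We write $O_p(A)$ for a random variable whose $L^p$ norm is at most $C_pA$ for every $p<\infty$. We put $\kappa=\frac12-\frac1{2\theta}$. The Green function of the upper half plane $\bH$ is
\[
\cG(w,w')=\frac1{2\pi}\log\Big|\frac{w-\overline{w'}}{w-w'}\Big|,
\]
taken to be $0$ if $w$ or $w'$ is real. Our space of (real) test functions is
\[
\cF=\{f\in H^{1/2}(\bR):f'\in L^1(\bR)\},\qquad \|f\|_\cF=[f]+\|f'\|_{L^1},\qquad [f]^2=\iint\Big(\frac{f(x)-f(y)}{x-y}\Big)^2\rd x\rd y .
\]
The norm is invariant under translations and dilations, and $C_c^\infty$ is dense in $\cF$.

Let $\cM$ be the set of probability measures on $\bR$ with density at most $1$. For $\mu\in\cM$ put $m(z)=\int\frac{\rd\mu(x)}{x-z}$ and $G=e^{-m}$. Then $0<\Im m<\pi$ on $\bH$. So $1-G$ maps $\bH$ into $\bH$ and behaves like $-1/z$ at $\ri\infty$. Hence $G(z)=1+\int\frac{\rd Q(x)}{z-x}$ for a probability measure $Q$, the Markov--Krein transform of $\mu$. Let
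\[
z_t(w)=w+tG(w),\qquad \Omega_t=\{w\in\bH:\Im z_t(w)>0\}=\Big\{w\in\bH:\ t\int\frac{\rd Q(x)}{|w-x|^2}<1\Big\}.
\]
By \cite[Lemma 4]{Bi}, $z_t$ maps $\Omega_t$ conformally onto $\bH$ and extends to a homeomorphism of the closures. We call its inverse $\omega_t$. The function $m_t=m\circ\omega_t$ is the Stieltjes transform of a measure $\mu_t\in\cM$, which we call the \emph{deterministic evolution} of $\mu$. It solves $\partial_tm_t=\partial_ze^{-m_t}$, the limiting equation found in \cite{H}.

Let $\hat\mu^n_t\in\cM$ be obtained from $\mu_t^n$ by spreading each atom uniformly over the interval of length $1/n$ centered at it. Let $\tilde\mu^n_t$ be the deterministic evolution of $\hat\mu^n_0$. Objects attached to these two measures carry a hat or a tilde, and we omit $n$ from them: $\hat m_t,\hat G_t,\tilde m_t,\tilde G_t,\tilde\omega_t$, and so on. We study
\[
X^n_t(f)=n\int f\rd(\mu^n_t-\tilde\mu^n_t).
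\]
The initial configuration is deterministic. Random initial data can be treated by conditioning.

\subsection{Main results}

The first two theorems have no hypotheses.

\begin{theorem}\label{t:LL}
For every $n$, every $\mathbf x(0)\in\mathbb W^n_\theta$, and all $t\ge0$, $z\in\bH$ and $K\ge0$,
\[
\bP\Big(|\hat m_t(z)-\tilde m_t(z)|\ge\frac K{n\Im z}\Big)\le Ce^{-cK^2}.
\]
\end{theorem}

\begin{theorem}\label{t:mom}
For every $n$, every $\mathbf x(0)\in\mathbb W^n_\theta$, and all $t\ge0$ and $f\in\cF$, we have $X^n_t(f)=O_p(\|f\|_\cF)$.
\end{theorem}

\begin{assumption}\label{a}
The measures $\mu^n_0$ converge weakly to a probability measure $\mu_0$.
\end{assumption}

Then $\mu_0\in\cM$. In the limit theorems, $z_t,\Omega_t,\omega_t$ without accents refer to $\mu_0$.

\begin{theorem}\label{t:CLT}
Under Assumption \ref{a}, the family $(X^n_t(f))_{t\ge0,f\in\cF}$ converges in finite dimensional distributions, with all moments, to a Gaussian family $(\cX_t(f))$ with
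\begin{align}
\bE[\cX_t(f)]&=\frac\kappa\pi\int f'(x)\arg\omega_t'(x+\ri0)\rd x,\label{e:mean}\\
\operatorname{cov}[\cX_s(f),\cX_t(g)]&=\frac1{\pi\theta}\iint f'(x)g'(x')\,\cG(\omega_s(x),\omega_t(x'))\rd x\rd x'.\label{e:cov}
\end{align}
The double integral converges absolutely for Lipschitz $f,g\in\cF$ and extends to $\cF$ by continuity. If $f_1,\dots,f_k$ have compact support and lie in $W^{\alpha,1}$ for some $\alpha>1$, then $(X^n_t(f_j))_{j\le k}$ converges as a process in $D([0,T],\bR^k)$, for every $T>0$.
\end{theorem}

\begin{remark}
The covariance is that of the Gaussian Free Field found in \cite{H}. The statistics there are centered by $\mu_t$ instead of $\tilde\mu^n_t$. The difference depends only on the initial data, and it accounts for the additional term in the mean in \cite{H}.
\end{remark}

For $t>0$ the \emph{bulk} is the open set $\cB_t=\{x\in\bR:\Im\omega_t(x)>0\}$. It is nonempty, because $\int|x-y|^{-2}\rd Q(y)=\infty$ for $Q$-almost every $x$.

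\begin{theorem}\label{t:bulk}
Suppose Assumption \ref{a} holds and $t>0$.
\begin{enumerate}
\item[(i)] Let $E\in\cB_t$, $\ell_n\to0$ and $n\ell_n\to\infty$. For every $f\in\cF$,
\[
X^n_t\big(f((\cdot-E)/\ell_n)\big)\Rightarrow N\big(0,[f]^2/(4\pi^2\theta)\big).
\]
\item[(ii)] Let $f$ be right-continuous and of bounded variation, with $\mathrm df$ compactly supported in $\cB_t$. Put
\[
\sigma_n^2=-\frac1{2\pi^2\theta}\iint\log|x-x'+\ri/n|\rd f(x)\rd f(x').
\]
If $\sigma_n^2\to\infty$, then $X^n_t(f)/\sigma_n\Rightarrow N(0,1)$. This applies to $f=\mathbf 1_{[E,\infty)}$, for which $\sigma_n^2=\frac{\log n}{2\pi^2\theta}$, and to every compactly supported such $f$ that is not in $H^{1/2}$.
\end{enumerate}
\end{theorem}

So an absolutely continuous function with compact support in the bulk has fluctuations of order one exactly when it lies in $H^{1/2}$. Without absolute continuity this equivalence is false.

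\begin{theorem}\label{t:fail}
Let $\theta$ be irrational, suppose Assumption \ref{a} holds, and let $t>0$. Every open interval in $\cB_t$ contains the support of a function $f$ with
\begin{equation}\label{e:mod}
|f(x)-f(y)|\le|x-y|\log^2(2+1/|x-y|)
\end{equation}
such that $\sum_if(x_i(t)/\theta n)-c_n$ is not tight, for any choice of constants $c_n$.
\end{theorem}

\begin{corollary}\label{c:sob}
Let $\theta$ be irrational, suppose Assumption \ref{a} holds, and let $t>0$, $\alpha>0$, $1\le r\le\infty$. Then $X^n_t(f)$ has a Gaussian limit for every continuous compactly supported $f\in W^{\alpha,r}$ if and only if $\alpha>1$, or $\alpha=1$ and $r>1$. In particular, the theorem holds on $H^\alpha$ exactly when $\alpha\ge1$.
\end{corollary}

\begin{remark}
For rational $\theta$ we do not determine the threshold on the scale $H^\alpha$. Our results only place it in $[\frac12,1]$. If $\theta=k/l$ in lowest terms, a Gaussian heuristic applied to the construction in Section \ref{s:fail} suggests the value $\max\{\frac12,1-\frac1{kl}\}$. We have no proof of this.
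\end{remark}

\subsection{Related results}

The closest work is \cite{H}. We take from it the partial fraction identity \eqref{e:pf}, the use of characteristics, and the form of the limit. It is also remarked there that the method of Huang and Landon \cite{HL} can give rigidity and a mesoscopic central limit theorem. Global central limit theorems were proved for $\theta=1$ by Bufetov and Gorin \cite{BG}, for discrete $\beta$-ensembles by Borodin, Gorin and Guionnet \cite{BGG}, and for a large family of Markov chains by Gorin and Huang \cite{GH}. These use polynomial or analytic test functions. The smeared measure $\hat\mu^n_t$ appears in \cite{GH}. Guionnet and Huang \cite{GuH} proved rigidity for discrete $\beta$-ensembles. Huang, Xu and Xu \cite{HXX} recently obtained microscopic estimates at a regular edge for related chains.

For Dyson Brownian motion with general initial data, the local law in \cite{HL} loses logarithmic factors. That paper also represents the fluctuations by a martingale along characteristics, as we do in Section \ref{s:mart}. For continuous $\beta$-ensembles in equilibrium, Bourgade, Mody and Pain \cite{BMP} proved a local law without logarithmic loss and a central limit theorem for the counting function. Random characteristics were used by von Soosten and Warzel \cite{vSW}. Our random curves differ from theirs in that they are continually re-aimed at a fixed endpoint.

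Rough test functions have been studied mainly for continuous ensembles. Angst, Herry, Malicet and Poly \cite{AHMP} treat $C^{1,\gamma}$ functions for $\beta$-ensembles. The class $H^{1/2+\e}$ was reached by Landon and Sosoe \cite{LS} for Wigner matrices, and by Zhang \cite{Z} for Gaussian $\beta$-ensembles with $\beta\le2$. Gorbunov \cite{Go} reached $H^{1/2}$ for circular ensembles with $\beta\le2$. For the circular ensemble at $\beta=4$, the moment formulas of Jiang and Matsumoto \cite{JM} show an excess variance at microscopic frequencies. The obstruction in Theorem \ref{t:fail} also sits at microscopic frequencies, but it comes from the lattice $\bZ+\theta\bZ$ and occurs for arbitrarily small $\beta$.

\subsection{Organization of the paper}

Section \ref{s:LL} proves Theorem \ref{t:LL}. In Section \ref{s:CLT} we show that the height function equals its deterministic prediction plus an explicit martingale, up to a bounded error, at every point. Theorems \ref{t:mom}, \ref{t:CLT} and \ref{t:bulk} follow from this. Section \ref{s:fail} proves Theorem \ref{t:fail} and Corollary \ref{c:sob}.

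We use three standard facts about a real martingale $M$ with $M_0=0$, predictable bracket $\langle M\rangle$, and jumps bounded by $A$.
\begin{itemize}
\item If $\langle M\rangle_t\le V$, then $\bP(|M_t|\ge K)\le2\exp(-K^2/(2V+2AK))$ (Freedman's inequality, see \cite{vdG}).
\item For $p\ge2$, $\|M_t\|_p\le C_p(\|\langle M\rangle_t\|_{p/2}^{1/2}+A)$ (Burkholder's inequality, see \cite{LLP}).
\item If, along a sequence, $A\to0$ and $\langle M\rangle_t$ tends to a constant $\sigma^2$ in probability, then $M_t\Rightarrow N(0,\sigma^2)$ \cite[Section 5.5]{LiS}.
\end{itemize}

\section{Local law for the empirical measure process}\label{s:LL}

\subsection{Stieltjes transforms of measures with bounded density}

We first record two properties of $z_t$. For $w\in\overline{\Omega_t}\cap\bH$,
\begin{equation}\label{e:ReD}
\Re z_t'(w)=1-t\int\frac{\rd Q(x)}{|w-x|^2}+2t(\Im w)^2\int\frac{\rd Q(x)}{|w-x|^4}>0.
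\end{equation}
In particular $|\arg\omega_t'|<\pi/2$ on $\bH$. Next, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:lip}
|z_t(w)-z_t(w')|\le2|w-w'|,\qquad w,w'\in\overline{\Omega_t}.
\end{equation}

For a compactly supported $\mu\in\cM$ and $z=x+\ri\eta\in\bH$, define
\[
h(z)=\int\log(y-z)\rd\mu(y),\qquad H(x)=n\mu([x,\infty)),\qquad b(z)=n\eta\min\{\Im m(z),\pi-\Im m(z)\}.
\]
Then $h'=-m$, and $n+\frac n\pi\Im h$ is the bounded harmonic extension of the height function $H$. Roughly, $b(z)$ counts the particles or the holes within distance $\eta$ of $x$, whichever are fewer. Along the deterministic evolution, $\partial_th_t=1-G_t$, since the two sides have the same $z$-derivative and vanish at infinity.

\begin{lemma}\label{l:b}
\begin{enumerate}
\item[(i)] The function $\eta\mapsto b(x+\ri\eta)$ is nondecreasing, is at most $\pi n\eta/2$, and tends to $n$ at infinity.
\item[(ii)] For $\eta'\ge\eta$ and $x'\in\bR$,
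\[
|m(z)-m(x+\ri\eta')|\le\frac{b(x+\ri\eta')}{n\eta},\qquad b(x'+\ri\eta)\ge e^{-|x-x'|/\eta}\,b(z).
\]
On the disc $|\zeta-z|\le\eta/2$ we have $|G(\zeta)|\asymp|G(z)|$ and $|G'(\zeta)|\le C|G(z)|/\eta$.
\item[(iii)] $\big|H(x)-n-\frac n\pi\Im\big(h(z)+\ri\eta m(z)\big)\big|\le Cb(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be the density of $\mu$. Then $b(z)/n$ is the smaller of the integrals of $\rho$ and of $1-\rho$ against $\eta^2|y-z|^{-2}\rd y$. This gives (i). Since $\int(y-z)^{-2}\rd y=0$, it also gives $|m'(z)|\le b(z)/(n\eta^2)\le\pi/(2\eta)$. Part (ii) follows by integrating this bound. The expression in (iii) equals $n\int k((y-x)/\eta)\rho(y)\rd y$, where
\[
k(u)=\frac1\pi\Big(\arctan\frac1u-\frac u{1+u^2}\Big).
\]
We have $|k(u)|\le C/(1+u^2)$. Since $k$ is odd, $\rho$ may be replaced by $\rho-1$. This proves (iii).
\end{proof}

\subsection{The effect of one jump}

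Fix a configuration and let $\xi_i=x_i/\theta n+1/2n$, so that $\hat\mu^n$ is Lebesgue measure on $\bigcup_i[\xi_i-1/n,\xi_i]$. Partial fractions give
\begin{equation}\label{e:pf}
\hat G(z)=\prod_j\frac{z-\xi_j+1/n}{z-\xi_j}=1+\sum_i\frac{q_i}{z-\xi_i},\qquad q_i=\frac1n\prod_{j\ne i}\frac{x_i-x_j+\theta}{x_i-x_j}.
\end{equation}
So $q_i\ge0$ and $\sum_iq_i=1$. By \eqref{e:gen}, $\xi_i$ jumps by $1/\theta n$ at rate $\theta n^2q_i$. Such a jump multiplies $\hat G$ by $1+\epsilon_i$, where
\begin{equation}\label{e:eps}
\epsilon_i(z)=\frac1{\theta n^2(z-\xi_i-1/\theta n)(z-\xi_i+1/n)}.
\end{equation}
If $n\Im z\ge1/10$, it changes $\hat h(z)$ by
\begin{equation}\label{e:dh}
\int_{\xi_i-1/n}^{\xi_i}\int_0^{1/\theta n}\frac{\rd r\rd y}{y+r-z}=\frac1{\theta n^2}\Big(\frac1{\xi_i-z}+\frac\kappa{n(\xi_i-z)^2}+O\Big(\frac1{n^2|\xi_i-z|^3}\Big)\Big).
\end{equation}
Write $A_k(z)=\sum_iq_i|z-\xi_i|^{-k}$. Then $A_2(z)=-\Im\hat G(z)/\Im z$, and \eqref{e:dh} gives
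\begin{equation}\label{e:Lh}
\cL\hat h(z)=1-\hat G(z)-\frac\kappa n\hat G'(z)+O\big(A_3(z)/n^2\big).
\end{equation}

The next lemma bounds the noise in terms of the stability factor $D$. This is the reason no logarithm is lost.

\begin{lemma}\label{l:stab}
Let $u\ge0$ and $w\in\bH$, and suppose $z=w+u\hat G(w)\in\bH$. Put $\eta=\Im z$, $v=-\Im\hat G(w)$, $y=\Im w=\eta+uv$ and $D=1+u\hat G'(w)$. Then
\begin{equation}\label{e:stab}
|D|\ge\frac\eta y,\qquad\frac{A_4(w)}{|D|^2}\le\frac v{\eta y^2},\qquad\frac{A_3(w)}{|D|}\le\frac v{\eta^{1/2}y^{3/2}},
\end{equation}
and $u|\hat G''(\zeta)|\le C|D|/y$ whenever $|\zeta-w|\le y/2$.
\end{lemma}

\begin{proof}
We have $A_2=v/y$. By \eqref{e:ReD}, $\Re D=\eta/y+2uy^2A_4$, which gives the first bound. Since $y^2A_4\le v/y$,
\[
|D|\ge y^2A_4\,(\eta/v+u)=y^3A_4/v .
\]
Multiplying the two lower bounds on $|D|$ gives the second bound. The third follows from $A_3^2\le A_2A_4$. Finally, for $|\zeta-w|\le y/2$,
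\[
\frac1{(\zeta-\xi_i)^3}=\frac{\Re(w-\xi_i)+O(y)}{|w-\xi_i|^4},\qquad\text{while}\qquad\Im D=2uy\sum_i\frac{q_i\Re(w-\xi_i)}{|w-\xi_i|^4}.
\]
Hence $u|\hat G''(\zeta)|\le|\Im D|/y+CuyA_4\le C|D|/y$.
\end{proof}

\subsection{Local law}

\begin{proof}[Proof of Theorem \ref{t:LL}]
Write $z=x+\ri\eta$ and $B=\tilde b_t(z)$. Let $K_0$ be a large constant. In the first two steps we prove that
\begin{equation}\label{e:LL1}
\bP\big(n\eta|\hat m_t(z)-\tilde m_t(z)|\ge K/2\big)\le4e^{-cK^2}\qquad\text{if }K_0\le K\le B.
\end{equation}

\emph{Step one: an interpolating process.}
For $0\le s\le t$ put $u=t-s$, and let $w_s$ be the unique solution in $\bH$ of
\[
w+u\hat G_s(w)=z.
\]
Set $L_s=\hat m_s(w_s)$ and $Y_s=e^{-L_s}$. Thus $L_s$ is the value at $z$ of the Stieltjes transform obtained by running the deterministic evolution from $\hat\mu^n_s$ for the remaining time. In particular $L_0=\tilde m_t(z)$ and $L_t=\hat m_t(z)$.

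Let $a=B/(n\eta)=\min\{\Im L_0,\pi-\Im L_0\}$, and let $\tau$ be the first time at which $|L_s-L_0|\ge a/2$. We use the notation of Lemma \ref{l:stab} at the point $w_s$. Before $\tau$,
\begin{equation}\label{e:before}
v_s=|Y_s|\sin(\Im L_s)\asymp a|Y_s|\asymp v_0,\qquad y_s\asymp\eta+uv_0,\qquad u|Y_s|\le Cy_s/a.
\end{equation}
We now drop the index $s$. Between jumps, $D\dot w=Y$, so
\begin{equation}\label{e:between}
\dot L=-\frac{\hat G'(w)}D=\frac1D\sum_i\frac{q_i}{(w-\xi_i)^2}.
\end{equation}

Suppose particle $i$ jumps at a time $s\le\tau$ with $s<t$. All quantities below are taken just before the jump. Put $e_i=(n^2|w-\xi_i|^2|D|)^{-1}$. By \eqref{e:stab} and $n\eta\ge2B/\pi$,
\begin{equation}\label{e:ei}
e_i\le(n\eta)^{-2},\qquad e_i/a\le C/B^2 .
\end{equation}
On the disc $|\zeta-w|\le y/2$ we have $|\epsilon_i(\zeta)|\asymp|D|e_i$. By \eqref{e:eps} and Lemma \ref{l:b}(ii), the logarithmic derivative of $\hat G\epsilon_i$ is $O(1/y)$ there. By Lemma \ref{l:stab}, the equation for the new point $w^+$ reads, on this disc,
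\[
D(\zeta-w)+O\big(|D||\zeta-w|^2/y\big)+uY\epsilon_i(w)\big(1+O(|\zeta-w|/y)\big)=0.
\]
By \eqref{e:before} and \eqref{e:ei}, $u|Y|e_i\le Cye_i/a$, which is a small multiple of $y$ if $K_0$ is large. Rouch\'e's theorem gives a root within distance $Cu|Y|e_i$ of $w$. By uniqueness this root is $w^+$. Substituting it back,
\[
w^+-w=-\frac{uY\epsilon_i(w)}D\big(1+O(e_i/a)\big).
\]
The new value of $Y$ is $Y^+=Y-(w^+-w)/u$. Therefore $L$ jumps by
\begin{equation}\label{e:jump}
-\log\frac{Y^+}Y=-\frac{\epsilon_i(w)}D+O(e_i^2/a)=O(e_i).
\end{equation}

\emph{Step two: drift and bracket.}
By \eqref{e:eps}, $\theta n^2\epsilon_i(w)=(w-\xi_i)^{-2}+O(n^{-1}|w-\xi_i|^{-3})$. Multiply \eqref{e:jump} by the rate $\theta n^2q_i$ and sum over $i$. The leading term cancels \eqref{e:between}. So before $\tau$ the drift of $L$ is $O(A_3/(n|D|)+V/a)$, where
\[
V=n^2\sum_iq_ie_i^2=\frac{A_4}{n^2|D|^2}.
\]
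The brackets of the real and imaginary parts of its martingale part grow at rate $O(V)$. For $k>1$ we have $\int_0^\infty v_0(\eta+uv_0)^{-k}\rd u=\eta^{1-k}/(k-1)$. Hence \eqref{e:stab} and \eqref{e:before} give
\[
\int_0^{t\wedge\tau}\frac{A_3}{n|D|}\rd s\le\frac C{n\eta},\qquad\int_0^{t\wedge\tau}V\rd s\le\frac C{(n\eta)^2}.
\]
Recall that $an\eta=B\ge1$. Thus $n\eta(L_{s\wedge\tau}-L_0)$ differs by at most $C$ from a martingale whose brackets are at most $C$ and whose jumps are at most $C/(n\eta)\le C/B$. For $K_0\le K\le B$, Freedman's inequality gives
\[
\bP\big(n\eta|L_{t\wedge\tau}-L_0|\ge K/2\big)\le4e^{-cK^2}.
\]
This event contains $\{\tau\le t\}$, because $n\eta|L_\tau-L_0|\ge B/2$. This proves \eqref{e:LL1}.

\emph{Step three: the range $K>B$.}
Let $K\ge K_0$ and $B<K<n$. By Lemma \ref{l:b}(i) there is $z'=x+\ri\eta'$ with $\eta'>\eta$ and $\tilde b_t(z')=K$. Apply \eqref{e:LL1} at $z'$. Outside an event of probability $4e^{-cK^2}$ we have $n\eta'|\hat m_t(z')-\tilde m_t(z')|<K/2$, and hence $\hat b_t(z')\le3K/2$. Lemma \ref{l:b}(ii), applied to both measures, then gives
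\[
n\eta|\hat m_t(z)-\tilde m_t(z)|\le K/2+3K/2+K=3K.
\]
If $K\ge n$, the left side is at most $2n\le2K$ deterministically. The theorem follows after adjusting the constants.
\end{proof}

\section{Central limit theorems for the empirical measure process}\label{s:CLT}

\subsection{Martingale approximation}\label{s:mart}

Let $N_i(s)=x_i(s)-x_i(0)-\theta n^2\int_0^sq_i(r)\rd r$ be the compensated jump processes. For $t\ge0$ and $z\in\bH$, let $\zeta_s=\tilde z_s(\tilde\omega_t(z))$, $0\le s\le t$, be the deterministic characteristic ending at $z$. Define the martingale
\[
M^{t,z}_s=\frac1{\pi\theta n}\sum_i\int_0^{s\wedge t}\Im\frac1{\xi_i(r-)-\zeta_r}\rd N_i(r).
\]
Its jumps are at most $C/(n\Im z)$. For $w,w'\in\tilde\Omega_t$, put
\[
\tilde\Gamma_t(w,w')=\cG(w,w')-\cG(\tilde z_t(w),\tilde z_t(w')).
\]
This is the difference of the Green functions of $\bH$ and $\tilde\Omega_t$. It extends smoothly across the diagonal and is harmonic in each variable.

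\begin{proposition}\label{p:mart}
Let $t\le t'$, and suppose that $B=\tilde b_t(z)$ and $B'=\tilde b_{t'}(z')$ are at least $1/3$. Then
\begin{align}
\frac n\pi\Im(\hat h_t-\tilde h_t)(z)&=M^{t,z}_t+\frac\kappa\pi\arg\tilde\omega_t'(z)+O_p(1/B),\label{e:M1}\\
\langle M^{t,z},M^{t',z'}\rangle_t&=\frac1{\pi\theta}\tilde\Gamma_t\big(\tilde\omega_t(z),\tilde\omega_{t'}(z')\big)+O_p(1/B+1/B').\label{e:M2}
\end{align}
\end{proposition}

\begin{proof}
Put $\eta=\Im z$, $w=\tilde\omega_t(z)$, $Y=\tilde G_0(w)$ and $v=-\Im Y$. Then $\zeta_s=w+sY$ and $\tilde G_s(\zeta_s)=Y$. Also $y_s=\Im\zeta_s=\eta+(t-s)v\ge1/(5n)$. Since $\tilde G_t(z)=Y$, we have $v\ge\frac2\pi|Y|B/(n\eta)$. Therefore
\begin{equation}\label{e:int}
\int_0^t\delta_s\rd s\le\frac{|Y|}{n\eta v}\le\frac CB,\qquad\text{where }\delta_s=\frac{|Y|}{ny_s^2}.
\end{equation}
Let $d_s=\hat m_s-\tilde m_s$, so that $\hat G_s=\tilde G_se^{-d_s}$. On the disc $|\zeta-\zeta_s|\le y_s/2$, Theorem \ref{t:LL} gives $d_s(\zeta)=O_p(1/(ny_s))$ and $e^{|d_s(\zeta)|}=O_p(1)$. By Lemma \ref{l:b}(ii), $|\tilde G_s|\le C|Y|$ there. With Cauchy's formula we obtain, for $|\zeta-\zeta_s|\le y_s/3$,
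\begin{equation}\label{e:GG}
(\hat G_s-\tilde G_s)(\zeta)=O_p(y_s\delta_s),\qquad(\hat G_s'-\tilde G_s')(\zeta)=O_p(\delta_s).
\end{equation}
Moreover $A_k(\zeta_s)\le|\hat G_s(\zeta_s)|y_s^{1-k}=O_p(|Y|y_s^{1-k})$ for $k\ge2$.

The process $n(\hat h_s-\tilde h_s)(\zeta_s)$ starts at $0$. By \eqref{e:Lh}, $\partial_s\tilde h_s=1-\tilde G_s$ and $\dot\zeta_s=Y$, its drift is
\[
-nY\big(e^{-d_s}-1+d_s\big)-\kappa\hat G_s'+O(A_3/n)=-\kappa\tilde G_s'(\zeta_s)+O_p(\delta_s),
\]
where all functions are evaluated at $\zeta_s$. The error integrates to $O_p(1/B)$ by \eqref{e:int}. For the main term,
\[
\int_0^t\tilde G_s'(\zeta_s)\rd s=\int_0^t\frac{\tilde G_0'(w)\rd s}{1+s\tilde G_0'(w)}=-\log\tilde\omega_t'(z),
\]
with the principal branch, by \eqref{e:ReD}.

By \eqref{e:dh}, the imaginary part of the martingale part differs from $\pi M^{t,z}$ by a martingale whose jumps are $O(n^{-2}|\xi_i-\zeta_s|^{-2})$, hence $O(1/B)$. Its bracket is at most $Cn^{-2}\int_0^tA_4(\zeta_s)\rd s=O_p(1/(n\eta B))=O_p(B^{-2})$. By Burkholder's inequality this difference is $O_p(1/B)$. This proves \eqref{e:M1}.

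For \eqref{e:M2}, use primes for the objects attached to $(t',z')$, and write $F[\zeta,\zeta']=(F(\zeta)-F(\zeta'))/(\zeta-\zeta')$. By \eqref{e:pf}, $\sum_iq_i(\xi_i-\zeta)^{-1}(\xi_i-\zeta')^{-1}=-\hat G[\zeta,\zeta']$. Hence
\begin{equation}\label{e:br}
\langle M^{t,z},M^{t',z'}\rangle_t=\frac1{2\pi^2\theta}\Re\int_0^t\Big(\hat G_s[\zeta_s,\zeta_s']-\hat G_s[\zeta_s,\overline{\zeta_s'}]\Big)\rd s.
\end{equation}
Replacing $\hat G_s$ by $\tilde G_s$ changes the integrand by $O_p(\delta_s+\delta_s')$. Indeed, if the two arguments are within distance $\frac13\max\{y_s,y_s'\}$, use the second bound in \eqref{e:GG} around the higher point. Otherwise use the first bound at each point. After the replacement the integrand equals $\partial_s\log\big((\zeta_s-\zeta_s')/(\zeta_s-\overline{\zeta_s'})\big)$. Its real part integrates to $2\pi\tilde\Gamma_t(w,w')$. The case $w=w'$ follows by continuity. Now \eqref{e:int} gives \eqref{e:M2}.
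\end{proof}

\subsection{The height function}

Let $H_t(x)=\#\{i:x_i(t)\ge\theta nx\}$, so that $|H_t-\hat H_t|\le1$. If $f$ is right-continuous and of bounded variation, then $X^n_t(f)=\int(H_t-\tilde H_t)\rd f$.

\begin{lemma}\label{l:height}
Let $f$ be as above, with $\mathrm df$ compactly supported and $V=\int|\mathrm df|$. Let $z(x)=x+\ri\eta(x)$ be continuous, with $1/3\le\tilde b_t(z(x))\le A$ on the support of $\mathrm df$. Then $X^n_t(f)=M_t+O_p(AV)$, where $M$ is a martingale with jumps at most $CV$ and
\[
\langle M\rangle_t=\frac\Sigma{\pi\theta}+O_p(V^2),\qquad\Sigma=\iint\tilde\Gamma_t\big(\tilde\omega_t(z(x)),\tilde\omega_t(z(x'))\big)\rd f(x)\rd f(x').
\]
\end{lemma}

\begin{proof}
Write $z=z(x)$ and $\eta=\eta(x)$. We have $\hat b_t(z)\le\tilde b_t(z)+n\eta|\hat m_t(z)-\tilde m_t(z)|$. So Lemma \ref{l:b}(iii), Theorem \ref{t:LL} and \eqref{e:M1} give
\[
H_t(x)-\tilde H_t(x)=\frac n\pi\Im(\hat h_t-\tilde h_t)(z)+O_p(A)=M_t^{t,z}+O_p(A).
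\]
Take $M=\int M^{t,z(x)}\rd f(x)$, and use \eqref{e:M2} and Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mom}]
The case $n=1$ is trivial, so let $n\ge2$. By density we may assume $f\in C_c^\infty$. The set $S=\{z\in\bH:\tilde b_t(z)\ge1\}$ is nonempty and closed in $\mathbb C$, by Lemma \ref{l:b}(i). Let $\eta(x)=\operatorname{dist}(x,S)$, a $1$-Lipschitz function, and $z(x)=x+\ri\eta(x)$.

The points below $z(x)$ are not in $S$, so $\tilde b_t(z(x))\le1$. Let $x'+\ri\eta'$ be a point of $S$ nearest to $x$. Then $\eta'\le\eta(x)$ and $|x-x'|\le\eta(x)$, so Lemma \ref{l:b}(i),(ii) gives $\tilde b_t(z(x))\ge1/e$. Thus Lemma \ref{l:height} applies with $A=1$. By Burkholder's inequality, it remains to prove that $\Sigma\le C[f]^2$.

Let $H_0^1(U)$ be the completion of $C_c^\infty(U)$ in the Dirichlet norm. Let $\mathcal H$ be the orthogonal complement of $H^1_0(\tilde\Omega_t)$ in $H_0^1(\bH)$. Its elements are harmonic in $\tilde\Omega_t$. Suppose $\nu$ is a signed measure with a smooth density compactly supported in $\tilde\Omega_t$. The squared norms of $\phi\mapsto\int\phi\rd\nu$ on $H_0^1(\bH)$ and on $H_0^1(\tilde\Omega_t)$ are the two Green energies of $\nu$. Hence its squared norm on $\mathcal H$ is $\iint\tilde\Gamma_t\rd\nu\rd\nu$. By radial mollification and the mean value property, this last identity holds for all finite signed measures with compact support in $\tilde\Omega_t$. Therefore
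\[
\Sigma=\sup_{\phi\in\mathcal H,\ \|\nabla\phi\|_2\le1}\Big(\int\phi\big(\tilde\omega_t(z(x))\big)f'(x)\rd x\Big)^2 .
\]
For such $\phi$, the function $\phi\circ\tilde\omega_t$ has Dirichlet integral at most $1$ on $\bH$, by conformal invariance. Since $\eta$ is $1$-Lipschitz, $\Psi(x,y)=\phi(\tilde\omega_t(z(x)+\ri y))$ has Dirichlet integral at most $C$ on $\{y>0\}$. The trace inequality gives $[\Psi(\cdot,0)]\le C$. By duality, $|\int\Psi(x,0)f'(x)\rd x|\le C[f]$.
\end{proof}

\subsection{Central limit theorems}

From now on Assumption \ref{a} is in force, $n$ is large, and constants may depend on the initial data, the times and the test functions.

We have $\tilde z_t\to z_t$ locally uniformly on $\bH$. By Hurwitz's theorem, $\tilde\omega_t\to\omega_t$ locally uniformly on $\bH$. Let $J\subset\cB_t$ be compact. By \eqref{e:ReD}, $z_t'\ne0$ on $\omega_t(J)$. So $\omega_t$ and $\tilde\omega_t$ extend analytically to a fixed complex neighborhood of $J$, on which they converge uniformly. This has three consequences.
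\begin{itemize}
\item $\tilde b_t(x+\ri\eta)\asymp n\eta$ for $x\in J$ and $0<\eta\le1$.
\item On $J$, the density $\tilde\rho_t$ of $\tilde\mu^n_t$ is bounded below, and each of its derivatives is bounded uniformly in $n$.
\item For $z,z'\in\bH$ near $J$, with $w=\tilde\omega_t(z)$ and $w'=\tilde\omega_t(z')$,
\begin{equation}\label{e:local}
2\pi\tilde\Gamma_t(w,w')=-\log|z-\overline{z'}|+R_n(z,z'),\qquad R_n=\log|w-\overline{w'}|-\log\Big|\frac{w-w'}{z-z'}\Big|,
\end{equation}
and $R_n$ converges uniformly to a function that is continuous up to $J\times J$.
\end{itemize}

Let $P_\e$ be the Poisson kernel. Functions $f=P_\e*g$ with $g\in C_c^\infty$ and $\e>0$ are dense in $\cF$. Replacing $\mu^n_t$ by $\hat\mu^n_t$ changes $X^n_t(f)$ by $O(\|f''\|_{L^1}/n)$. Since $\frac n\pi\Im(\hat h_t-\tilde h_t)$ is the harmonic extension of $\hat H_t-\tilde H_t$, such functions satisfy
\begin{equation}\label{e:poisson}
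X^n_t(f)=\frac n\pi\int g'(x)\Im(\hat h_t-\tilde h_t)(x+\ri\e)\rd x+O(\|f''\|_{L^1}/n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:CLT}]
\emph{Step one: a dense class.}
Take finitely many times $t_j$ and functions $f_j=P_{\e_j}*g_j$. On the support of $g_j$ we have $\tilde b_{t_j}(x+\ri\e_j)\ge cn$. By \eqref{e:poisson} and Proposition \ref{p:mart},
\[
X^n_{t_j}(f_j)=\int g_j'(x)M_{t_j}^{t_j,x+\ri\e_j}\rd x+\frac\kappa\pi\int g_j'(x)\arg\tilde\omega'_{t_j}(x+\ri\e_j)\rd x+O_p(1/n).
\]
The second term converges to \eqref{e:mean}, because $\arg\omega_t'$ is bounded and harmonic. The martingales have jumps $O(1/n)$. For $t_j=s\le t=t_k$, their bracket converges in probability to
\begin{equation}\label{e:lim}
\frac1{\pi\theta}\iint g_j'(x)g_k'(x')\,\Gamma_s\big(\omega_s(x+\ri\e_j),\omega_t(x'+\ri\e_k)\big)\rd x\rd x',
\end{equation}
where $\Gamma_s$ is defined like $\tilde\Gamma_s$, using $\mu_0$. The martingale central limit theorem, applied to linear combinations, gives a joint Gaussian limit.

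To identify \eqref{e:lim}, fix $w'\in\Omega_t\subset\Omega_s$. The harmonic function $z\mapsto\Gamma_s(\omega_s(z),w')$ is bounded, with boundary values $\cG(\omega_s(x),w')$. Next fix a real $x$. The function $z'\mapsto\cG(\omega_s(x),\omega_t(z'))$ is nonnegative and harmonic, and vanishes at infinity. It is continuous up to $\bR$, except for a singularity at $x$ when $s=t$, which is at most logarithmic by \eqref{e:lip}. So both functions are the Poisson integrals of their boundary values. Thus \eqref{e:lim} equals \eqref{e:cov}.

\emph{Step two: all of $\cF$.}
By Theorem \ref{t:mom}, $X^n_t(f)-X^n_t(g)=O_p(\|f-g\|_\cF)$ uniformly in $n$. So the convergence extends to $\cF$, with all moments, and the limiting means and covariances are continuous on $\cF$. Formula \eqref{e:mean} extends because $|\arg\omega_t'|\le\pi/2$.

For real $x$ we have $\Im\omega_t(x)\le\sqrt t$. With \eqref{e:lip} this gives, for $s\le t$,
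\[
0\le\cG(\omega_s(x),\omega_t(x'))\le\frac1{4\pi}\log\Big(1+\frac{16t}{|x-z_s(\omega_t(x'))|^2}\Big).
\]
The integral of the right side in $x$ is bounded uniformly in $x'$. A Lipschitz function in $\cF$ can be approximated in $\cF$ by functions of the dense class with uniformly bounded derivatives. Hence \eqref{e:cov} holds for Lipschitz $f,g\in\cF$, by dominated convergence.

\emph{Step three: tightness.}
Let $d_t=\hat m_t-\tilde m_t$. For $0\le s\le t\le T$ and $\eta=\Im z\le1$, we claim that
\begin{equation}\label{e:incr}
n\big(d_t(z)-d_s(z)\big)=O_p\big(\eta^{-3}(|t-s|^{1/2}+1/n)\big).
\end{equation}
If $n\eta<1$, this follows from Theorem \ref{t:LL}. Suppose $n\eta\ge1$. By \eqref{e:Lh} and Cauchy's formula, the drift of $nd_t(z)$ is $n(\hat G_t'-\tilde G_t')(z)+O(\eta^{-3})$. This is $O_p(\eta^{-3})$, by Theorem \ref{t:LL}, Cauchy's formula and the bound $|\tilde G_t(\zeta)|\le1+1/\Im\zeta$. The jumps are $O(1/(n\eta^2))$ and occur at total rate $\theta n^2$. Burkholder's inequality now gives \eqref{e:incr}.

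Let $g\in C^4$ be supported in a fixed compact set. It has an almost analytic extension $\check g$, supported in a fixed compact subset of $\{|\Im z|\le1\}$, with $|\bar\partial\check g(z)|\le C\|g\|_{C^4}|\Im z|^3$. The Helffer--Sj\"ostrand formula reads $\int g\rd(\hat\mu^n_t-\tilde\mu^n_t)=\frac2\pi\Re\int_\bH\bar\partial\check g(z)\,d_t(z)\rd^2z$. With \eqref{e:incr} it gives
\[
X^n_t(g)-X^n_s(g)=O_p\big(\|g\|_{C^4}(|t-s|^{1/2}+1/n)\big).
\]

Now let $f\in W^{\alpha,1}$ have compact support, with $\alpha>1$. By Sobolev embedding there is $\e>0$ such that $f$ is $\e$-H\"older and its mollification $f_r$ at scale $r\le1$ satisfies $\|f-f_r\|_\cF\le Cr^\e$. Also $\|f_r\|_{C^4}\le Cr^{-4}$. Apply Theorem \ref{t:mom} to $f-f_r$ and optimize in $r$. We get
\begin{equation}\label{e:kolm}
X^n_t(f)-X^n_s(f)=O_p\big((|t-s|+n^{-2})^{\e'}\big),
\end{equation}
with $\e'>0$ independent of $p$. By Kolmogorov's criterion, the linear interpolation of $X^n_t(f)$ from the grid $n^{-2}\bZ$ is tight in $C([0,T])$.

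The number of jumps in a grid interval is Poisson with mean $\theta$, and each jump changes $n\int f\rd\mu^n_t$ by $O(n^{-\e})$. With probability tending to $1$, no grid interval contains more than $\log n$ jumps. So $n\int f\rd\mu^n_t$ oscillates by $o(1)$ on every grid interval. Taking expectations in \eqref{e:kolm} shows that the deterministic term $n\int f\rd\tilde\mu^n_t$ does too. Hence $X^n_t(f)$ is uniformly close to its interpolation, with probability tending to $1$. This proves the convergence in $D([0,T],\bR^k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bulk}]
(i) The norm of $\cF$ is scale invariant. By Theorem \ref{t:mom} we may therefore assume $f=P_\e*g$ with $g\in C_c^\infty$. The rescaled form of \eqref{e:poisson} has error $O(1/(n\ell_n))$. It involves the points $E+\ell_n(x+\ri\e)$, where $\tilde b_t\ge cn\ell_n\to\infty$. So Proposition \ref{p:mart} applies with vanishing errors and vanishing jumps. On these points, $\arg\tilde\omega_t'$ and $R_n$ converge uniformly to constants. Constants do not contribute, because $\int g'=0$. Thus the mean tends to $0$, and by \eqref{e:local} the bracket tends to
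\[
-\frac1{2\pi^2\theta}\iint g'(x)g'(x')\log|x-x'+2\ri\e|\rd x\rd x'=\frac{[f]^2}{4\pi^2\theta}.
\]
The martingale central limit theorem concludes the proof.

(ii) Apply Lemma \ref{l:height} with $z(x)=x+\ri C_0/n$, where $C_0$ is a large constant. By \eqref{e:local}, $X^n_t(f)$ is within $O_p(1)$ of a martingale with bounded jumps and bracket $\sigma_n^2+O_p(1)$. If $\sigma_n\to\infty$, divide by $\sigma_n$ and use the martingale central limit theorem. For compactly supported $f$, with Fourier transform $\mathsf Ff(k)=\int f(x)e^{-\ri kx}\rd x$,
\[
\sigma_n^2=\frac1{4\pi^2\theta}\int|k|e^{-|k|/n}|\mathsf Ff(k)|^2\rd k .
\]
This tends to infinity exactly when $f\notin H^{1/2}$.
\end{proof}

Taking $f=\mathbf 1_{[x,\infty)}$ in the last argument and using Burkholder's inequality, we also obtain, for compact $J\subset\cB_t$,
\begin{equation}\label{e:log}
\hat H_t(x)-\tilde H_t(x)=O_p(\sqrt{\log n})\qquad\text{uniformly in }x\in J.
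\end{equation}

\section{Failure of the central limit theorem for irrational $\theta$}\label{s:fail}

The position of a particle modulo $1$ determines its label when $\theta$ is irrational. A rapidly oscillating test function can use this to read off the height function. Fix a compact interval $J\subset\cB_t$ with nonempty interior. Write $y_i=x_i(t)/\theta n$ and $S_n(f)=\sum_if(y_i)$. Let $\mathcal C$ be the Banach space of functions supported in $J$ for which
\[
\|f\|_{\mathcal C}=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|\log^2(2+1/|x-y|)}<\infty .
\]

\begin{proposition}\label{p:res}
Let $\theta$ be irrational, and let $g$ be smooth with compact support in the interior of $J$. Along an infinite sequence of $n$, there are $\phi_n\in\mathcal C$ such that $\|\phi_n\|_{\mathcal C}\to0$ and $S_n(\phi_n)-X^n_t(g)\to0$ in probability.
\end{proposition}

\begin{proof}
By Dirichlet's theorem there are infinitely many integers $j\ge1$ for which $j\theta\equiv\gamma\pmod1$ with $0<|\gamma|<1/j$. For each of them let $n=\lfloor\exp(|\gamma|^{-5/4})\rfloor$, so that $|\gamma|\asymp(\log n)^{-4/5}$. Let $\chi=g'/\tilde\rho_t$. Its first two derivatives are bounded uniformly in $n$. Define
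\[
\phi_n(y)=\frac{\chi(y)}{2\pi\gamma n}\sin\Big(2\pi\big(\gamma(n-\tfrac12)-j\theta ny-\gamma\tilde H_t(y)\big)\Big).
\]
Since $|\tilde H_t'|\le n$ and $j<1/|\gamma|$,
\[
\|\phi_n\|_\infty\le C\frac{\log n}n,\qquad\|\phi_n'\|_\infty\le C\gamma^{-2}\le C(\log n)^{8/5}.
\]
Use the second bound when $|x-y|\le n^{-1/2}$ and the first otherwise. This gives $\|\phi_n\|_{\mathcal C}\le C(\log n)^{-2/5}$.

Let $\Delta=\hat H_t-\tilde H_t$. Since $x_i(t)\in(n-i)\theta+\bZ$, we have $j\theta ny_i\equiv\gamma(n-i)\pmod1$. Also $\hat H_t(y_i)=i-\frac12$. This yields the exact identity
\begin{equation}\label{e:exact}
S_n(\phi_n)=\frac1n\sum_i\chi(y_i)\frac{\sin(2\pi\gamma\Delta(y_i))}{2\pi\gamma}.
\end{equation}
The function $\Delta$ is $n$-Lipschitz, and the intervals $I_i$ of length $1/n$ centered at the $y_i$ have disjoint interiors. So linearizing the sine in \eqref{e:exact} costs at most $C\gamma^2\int_J(1+|\Delta|)^3\rd y$. By \eqref{e:log}, this has expectation $O((\log n)^{-1/10})$.

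On each $I_i$ that meets the support of $g$, we have $|\Delta|,|\Delta'|\le n$ and $\Delta''=n\tilde\rho_t'=O(n)$. The midpoint rule gives
\[
\frac1n\sum_i\chi(y_i)\Delta(y_i)=\int\chi\Delta\rd\hat\mu^n_t+O(1/n).
\]
Finally, $\mathrm d(\hat\mu^n_t-\tilde\mu^n_t)=-n^{-1}\Delta'\rd y$. Integrating by parts,
\[
\int\chi\Delta\rd\hat\mu^n_t=\int g'\Delta\rd y+\frac1{2n}\int\chi'\Delta^2\rd y=X^n_t(g)+O_p\Big(\frac{\log n}n\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fail}]
Choose $J$ inside the given interval, and take $g\ne0$ in Proposition \ref{p:res}. The variance $\sigma^2$ of $\cX_t(g)$ is positive. Indeed, by \eqref{e:cov} it is a positive multiple of the Green energy of a nonzero signed measure on the arc $\omega_t(J)\subset\bH$.

Let $S_n^*(f)$ be the difference between $S_n(f)$ and the same statistic for an independent copy of the walk. If $S_n(f)-c_n$ is tight for some constants $c_n$, then $S^*_n(f)$ is tight. In that case $f$ belongs to one of the sets
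\[
\mathcal C_k=\Big\{f\in\mathcal C:\ \sup_n\bP(|S^*_n(f)|>k)\le1/8\Big\},\qquad k=1,2,\dots.
\]
These sets are closed, by Fatou's lemma.

Suppose that $\mathcal C_k$ contains a ball of radius $r$. By linearity, $\bP(|S_n^*(\phi)|>2k)\le1/4$ for all $n$ and all $\phi$ with $\|\phi\|_{\mathcal C}<r$. For any fixed $A$, this applies to $\phi=A\phi_n$ once $n$ is large. But $S_n^*(A\phi_n)\Rightarrow N(0,2A^2\sigma^2)$, by Proposition \ref{p:res} and Theorem \ref{t:CLT}. For large $A$ this is a contradiction.

So every $\mathcal C_k$ is nowhere dense. By Baire's theorem, some $f$ in the unit ball of $\mathcal C$ lies in none of them. This $f$ satisfies \eqref{e:mod}, and no centering makes $S_n(f)$ tight.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sob}]
If $\alpha>1$, or $\alpha=1$ and $r>1$, then compactly supported functions in $W^{\alpha,r}$ belong to $\cF$ by Sobolev embedding, and Theorem \ref{t:CLT} applies. If $\alpha<1$, the function in Theorem \ref{t:fail} belongs to $W^{\alpha,r}$. If $\alpha=r=1$, take $E\in\cB_t$ and let $f$ be $|\log(x-E)|^{-1/2}\mathbf 1_{x>E}$ times a smooth cutoff near $E$. Then $f\in W^{1,1}$ and $[f]^2\ge\int_E^\infty f(x)^2(x-E)^{-1}\rd x=\infty$. By Theorem \ref{t:bulk}(ii), $X^n_t(f)$ is not tight.
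\end{proof}

\end{document}
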